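# A short proof of the Geiss–Leclerc–Schröer realization of Verma modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geiss, Leclerc and Schröer realized the Verma modules of a symmetric Kac–Moody algebra on Lusztig's algebra of constructible functions. We prove their theorem with two short lemmas that use only linear algebra and the Euler integral. The first gives a formula for the raising operators that involves no injective module and is affine in the highest weight. The second checks a single commutation relation. The realization of the integrable modules and Lusztig's isomorphism with $U(\mathfrak n_-)$, which are both inputs to the original proof, follow from the same argument.

## 1. Introduction

### 1.1. Setting

Let $\Gamma$ be a finite graph without loops, with vertex set $I$. Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n$ be its symmetric Kac–Moody algebra, with Cartan matrix $(a_{ij})$, Chevalley generators $e_i,f_i$, simple coroots $h_i$ and simple roots $\alpha_i$. For $\lambda\in\mathfrak h^*$ put $\lambda_i=\lambda(h_i)$. Let $M(\lambda)$ be the Verma module, with highest weight vector $m_\lambda$, and let $L(\lambda)$ be its simple quotient. Put $Q_+=\sum_i\mathbb N\alpha_i$ and $P_+=\{\nu:\nu_i\in\mathbb N\text{ for all }i\}$.

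Replace each edge of $\Gamma$ by two opposite arrows $a,\bar a$, and choose signs $\epsilon(\bar a)=-\epsilon(a)\in\{\pm1\}$. For a complex representation $x=\bigoplus_i x_i$ of this quiver, put $\widetilde x_i=\bigoplus_{a:i\to j}x_j$, the sum being over all arrows starting at $i$. There are maps

$$
x_i\xrightarrow{\ \mathrm{out}_i\ }\widetilde x_i\xrightarrow{\ \mathrm{in}_i\ }x_i,\qquad
\mathrm{out}_i(u)=(au)_a,\qquad \mathrm{in}_i\big((v_a)_a\big)=\sum_a\epsilon(a)\,\bar a\,v_a .
$$

The preprojective algebra $\Lambda$ is defined by the relations $\mathrm{in}_i\circ\mathrm{out}_i=0$ for $i\in I$. Let $s_i$ be the one-dimensional $\Lambda$-module at $i$. Below, *module* means a finite-dimensional nilpotent $\Lambda$-module, that is, one whose composition factors are among the $s_i$. Its dimension vector is $|x|=\sum_i(\dim x_i)\alpha_i$.

The one exception to this convention is the injective hull $q^\nu$ of $\bigoplus_i s_i^{\oplus\nu_i}$, for $\nu\in P_+$, which may be infinite-dimensional. A module $x$ embeds in $q^\nu$ exactly when each $s_i$ occurs at most $\nu_i$ times in its socle, because an embedding of the socle extends to an embedding of $x$. Define the varieties of submodules

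$$
\mathcal G(i,x)=\{y\subset x: x/y\cong s_i\},\qquad
\mathcal G(x,\nu,i)=\{y: x\subset y\subset q^\nu,\ y/x\cong s_i\},
$$

the second for a given embedding $x\subset q^\nu$.

All integrals are taken with respect to the Euler characteristic: $\int_X\varphi=\sum_c c\,\chi(\varphi^{-1}(c))$. We use additivity and Fubini's theorem [Mac]. The latter says that integrating a constructible function along the fibres of a morphism gives a constructible function with the same total integral.

Let $\widetilde{\mathcal M}_\beta$ be the space of isomorphism-invariant constructible functions on the variety of modules of dimension vector $\beta$, extended by zero to all other modules. The space $\widetilde{\mathcal M}=\bigoplus_{\beta\in Q_+}\widetilde{\mathcal M}_\beta$ is an associative algebra under

$$(\varphi*\psi)(x)=\int_{y\subset x}\varphi(x/y)\,\psi(y).$$

Its unit $\mathbf 1$ is the indicator function of the zero module. Let $\mathcal M=\bigoplus_\beta\mathcal M_\beta$ be the subalgebra generated by the indicator functions $\mathbf 1_i$ of the $s_i$. Lusztig [L91, L00a] proved:

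**(L)** *The assignment $f_i\mapsto\mathbf 1_i$ defines an algebra isomorphism $\pi:U(\mathfrak n_-)\to\mathcal M$.*

We reprove (L) in Section 4. For $h\in\mathfrak h$, define

$$
(F_i\varphi)(x)=(\mathbf 1_i*\varphi)(x)=\int_{y\in\mathcal G(i,x)}\varphi(y),\qquad
(H^\lambda_h\varphi)(x)=(\lambda-|x|)(h)\,\varphi(x).
$$

### 1.2. The theorem

**Theorem 1** ([GLS06, Proposition 1 and Theorem 2], stated there for integral $\lambda$). *Let $\lambda\in\mathfrak h^*$.*

*(a) Let $\varphi\in\mathcal M_\beta$ and let $x\subset q^\nu$ be a module. The number*

$$
\int_{y\in\mathcal G(x,\nu,i)}\varphi(y)\;-\;(\nu_i-\lambda_i)\,\varphi(x\oplus s_i)\tag{1}
$$

*depends neither on $\nu$ nor on the embedding. As a function of $x$, it defines an element $E_i^\lambda\varphi\in\mathcal M_{\beta-\alpha_i}$.*

*(b) The assignments $e_i\mapsto E_i^\lambda$, $f_i\mapsto F_i$, $h\mapsto H_h^\lambda$ make $\mathcal M$ a $\mathfrak g$-module isomorphic to $M(\lambda)$.*

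### 1.3. Previous work

Nakajima [N94, §10] realized the integrable modules $L(\nu)$ by constructible functions on Lagrangian quiver varieties. These varieties were related to Grassmannians of $\Lambda$-modules by Lusztig [L00b] and by Savage and Tingley [ST].

Theorem 1 is due to Geiss, Leclerc and Schröer. It is recalled in [GLS07, §19], and the only proof I know of is the original one. That proof assumes (L) and uses eleven lemmas, in two stages.

1. It realizes $L(\nu)$ for $\nu\in P_+$ by checking all the defining relations of $\mathfrak g$, including the Serre relations for the raising operators. The check of $[e_i,f_i]=h_i$ uses Crawley-Boevey's symmetry of $\operatorname{Ext}^1$ [CB] and an $\operatorname{Ext}^2$-vanishing result of Bongartz [Bo].
2. It passes from $L(\nu)$ to $M(\lambda)$ using the comultiplication of $U(\mathfrak n_-)$, its compatibility with the raising operators, and its geometric description from [GLS05].

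Quoting Nakajima's theorem would move the work of the first stage into a citation, and the second stage would still be needed.

### 1.4. What is new

The contribution of this paper is the proof. We define the raising operators by the explicit formula (3) below. Computing one integral in two ways shows that (3) equals (1). This replaces the whole second stage, and it also supplies the dimension count needed for $[e_i,f_i]=h_i$. After that, only the relation $[e_i,f_j]=\delta_{ij}h_i$ has to be checked.

The proof therefore needs no Ext groups, no comultiplication, no Serre relations for the raising operators, and no prior construction of $L(\nu)$.

Sections 2 and 3 contain the complete proof for a reader who accepts (L), as [GLS06] does. Section 4 removes that assumption. Section 5 deduces the other two theorems of [GLS06].

Three known ideas are reused, each with a full proof:

- Describing extensions and counting dimensions with the maps $\mathrm{in}_i$ and $\mathrm{out}_i$ is standard; see [CB, N16].
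- The matching $x+y\leftrightarrow x\cap y$ in Lemma 3 comes from [N94, §10] and [GLS06, Lemma 6].
- The check of the Serre relations in Section 4 follows [L91, 12.11].

## 2. An explicit formula for the raising operators

For a finite-dimensional vector space $V$, let $\mathbb PV$ be its space of lines. Then $\chi(\mathbb PV)=\dim V$, also when $V=0$. Let $p:V\to V'$ be a linear surjection, and let $g:V'\to\mathbb C$ be constructible and invariant under nonzero scalars. Then

$$
\int_{\mathbb PV}g\circ p=\int_{\mathbb PV'}g\;+\;(\dim\ker p)\,g(0).\tag{2}
$$

Indeed, $\mathbb P(\ker p)$ contributes the last term. Its complement maps onto $\mathbb PV'$, and the fibres are affine spaces, which have Euler characteristic $1$.

Fix $i\in I$. For a module $x$, put

$$K_i(x)=\ker(\mathrm{in}_i:\widetilde x_i\to x_i).$$

For $v\in K_i(x)$, let $x[v]$ be obtained from $x$ by adjoining one basis vector $w$ at the vertex $i$, with $\mathrm{out}_i(w)=v$. The only new relation to check is $\mathrm{in}_i(v)=0$. So $x[v]$ is a module containing $x$, with quotient $s_i$. We have $x[0]=x\oplus s_i$, and rescaling $w$ gives $x[tv]\cong x[v]$ for $t\ne0$.

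From now on, for $\lambda\in\mathfrak h^*$ and $\varphi\in\widetilde{\mathcal M}$, we **define**

$$
\boxed{\;(E_i^\lambda\varphi)(x)=\int_{\mathbb Cv\in\mathbb PK_i(x)}\varphi(x[v])\;+\;(\lambda_i-\dim x_i)\,\varphi(x\oplus s_i).\;}\tag{3}
$$

The matrices of $x[v]$ depend algebraically on $(x,v)$, so $E_i^\lambda\varphi$ is constructible. Thus $E_i^\lambda$ maps $\widetilde{\mathcal M}_\beta$ to $\widetilde{\mathcal M}_{\beta-\alpha_i}$, and $E_i^\lambda\mathbf 1=0$.

**Lemma 2.** *For every module $x\subset q^\nu$ and every $\varphi\in\widetilde{\mathcal M}$,*

$$\int_{y\in\mathcal G(x,\nu,i)}\varphi(y)=(E_i^\nu\varphi)(x).$$

*Consequently, (1) equals (3) for every $\lambda$.*

*Proof.* Put

$$W=\{u\in (q^\nu)_i:\ \mathrm{out}_i(u)\in\widetilde x_i\}\ \supset\ x_i .$$

The elements of $\mathcal G(x,\nu,i)$ are the subspaces $x+\mathbb Cu$ with $u\in W\setminus x_i$. Hence $\mathcal G(x,\nu,i)=\mathbb P(W/x_i)$.

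By the preprojective relation, $\mathrm{out}_i$ maps $W$ into $K_i(x)$. The kernel of this map is the $s_i$-part of the socle of $q^\nu$, which has dimension $\nu_i$. The map is also surjective. Given $v\in K_i(x)$, injectivity of $q^\nu$ extends the inclusion of $x$ to a homomorphism $x[v]\to q^\nu$, and the image $u$ of $w$ satisfies $\mathrm{out}_i(u)=v$. In particular,

$$\dim W=\nu_i+\dim K_i(x).\tag{4}$$

Let $u\in W$. If $u\notin x_i$, then $x[\mathrm{out}_i(u)]\cong x+\mathbb Cu$ via $w\mapsto u$. If $u\in x_i$, then $x[\mathrm{out}_i(u)]\cong x\oplus s_i$, the second summand being spanned by $w-u$. So the function $u\mapsto\varphi(x[\mathrm{out}_i(u)])$ factors through both surjections

$$W/x_i\longleftarrow W\longrightarrow K_i(x).$$

Their kernels have dimensions $\dim x_i$ and $\nu_i$. Integrate this function over $\mathbb PW$ and apply (2) to each surjection:

$$
\int_{y\in\mathcal G(x,\nu,i)}\varphi(y)+(\dim x_i)\,\varphi(x\oplus s_i)
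=\int_{\mathbb Cv\in\mathbb PK_i(x)}\varphi(x[v])+\nu_i\,\varphi(x\oplus s_i).
$$

This is the first assertion. Subtracting $(\nu_i-\lambda_i)\varphi(x\oplus s_i)$ from it gives the second. ∎

## 3. The commutator and the proof of Theorem 1

**Lemma 3.** *For all $\lambda\in\mathfrak h^*$ and $i,j\in I$, we have $[E_i^\lambda,F_j]=\delta_{ij}H^\lambda_{h_i}$ on $\widetilde{\mathcal M}$.*

*Proof.* Apply both sides to a fixed $\varphi$ and evaluate at a fixed module $x$. By (3), the two resulting numbers are affine functions of the single parameter $\lambda_i$. Since $x$ embeds in $q^\nu$ whenever all the $\nu_k$ are large, it suffices to treat the case $\lambda=\nu\in P_+$ with $x\subset q^\nu$.

Apply Lemma 2 to $x$ and to its submodules. This gives

$$(E_i^\nu F_j\varphi)(x)=\int_{(y,t)\in A}\varphi(y),\qquad (F_jE_i^\nu\varphi)(x)=\int_{(y,z)\in B}\varphi(y),$$

where $A$ and $B$ consist of pairs of submodules of $q^\nu$:

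$$
\begin{aligned}
A&=\{(y,t):\ x\subset t\supset y,\quad t/x\cong s_i,\quad t/y\cong s_j\},\\
B&=\{(y,z):\ x\supset z\subset y,\quad y/z\cong s_i,\quad x/z\cong s_j\}.
\end{aligned}
$$

These are projective varieties, since all the submodules involved lie in the finite-dimensional space $x+W$. We compare the fibres of $A$ and $B$ over a given $y$.

If $y\ne x$, the only candidates are $t=x+y$ and $z=x\cap y$. We have

$$(x+y)/x\cong y/(x\cap y),\qquad (x+y)/y\cong x/(x\cap y).$$

So the two fibres are both empty or both single points, and their contributions cancel.

If $y=x$, both fibres are empty unless $i=j$. This settles the case $i\neq j$.

For $i=j$, the fibres over $x$ are $\mathcal G(x,\nu,i)=\mathbb P(W/x_i)$ and $\mathcal G(i,x)$. The latter is the space of hyperplanes of $x_i$ that contain $\mathrm{in}_i(\widetilde x_i)$. By (4) and rank–nullity, the difference of their Euler characteristics is

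$$
\begin{aligned}
\big(\nu_i+\dim K_i(x)-\dim x_i\big)-\big(\dim x_i-\dim\mathrm{in}_i(\widetilde x_i)\big)
&=\nu_i+\dim\widetilde x_i-2\dim x_i\\
&=(\nu-|x|)(h_i).
\end{aligned}
$$

Hence $([E_i^\nu,F_i]\varphi)(x)=(\nu-|x|)(h_i)\,\varphi(x)$. ∎

**Proof of Theorem 1.** By Lemma 2, the number (1) equals (3), which involves neither $\nu$ nor an embedding.

The module $M(\lambda)$ is free over $U(\mathfrak n_-)$ on $m_\lambda$. Define $\pi_\lambda:M(\lambda)\to\mathcal M$ by $\pi_\lambda(u\,m_\lambda)=\pi(u)$. By construction, $\pi_\lambda f_j=F_j\pi_\lambda$ and $\pi_\lambda h=H_h^\lambda\pi_\lambda$. We claim that

$$E_i^\lambda\,\pi_\lambda(m)=\pi_\lambda(e_im)\qquad\text{for all }m\in M(\lambda).\tag{5}$$

Both sides vanish for $m=m_\lambda$. If (5) holds for $m$, then Lemma 3 gives

$$
E_i^\lambda\pi_\lambda(f_jm)=\big(F_jE_i^\lambda+\delta_{ij}H^\lambda_{h_i}\big)\pi_\lambda(m)
=\pi_\lambda\big((f_je_i+\delta_{ij}h_i)m\big)=\pi_\lambda(e_if_jm).
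$$

This proves (5) by induction. By (L), the map $\pi_\lambda$ is bijective. So $E_i^\lambda$ preserves $\mathcal M$, and $\pi_\lambda$ carries the action of $e_i,f_i,h$ on $M(\lambda)$ to the operators $E_i^\lambda,F_i,H_h^\lambda$. ∎

## 4. Lusztig's isomorphism from the same argument

The proof of (5) used only that the homomorphism $\pi$ exists, not that it is bijective. We now prove (L) from (5) and two textbook facts about $\mathfrak g$.

- **Serre presentation** [K, Theorem 9.11]. The algebra $U(\mathfrak n_-)$ is generated by the $f_i$ subject to the relations $\sum_{p=0}^{n}(-1)^pf_i^{(n-p)}f_jf_i^{(p)}=0$. Here $i\ne j$, $n=1-a_{ij}$ and $f_i^{(p)}=f_i^p/p!$.
- **Generic simplicity** [K, Proposition 9.9(a)], a direct consequence of the Casimir operator. The module $M(\lambda)$ is simple if $2(\lambda+\rho\,|\,\beta)\ne(\beta\,|\,\beta)$ for all nonzero $\beta\in Q_+$. Here $(\mu\,|\,\alpha_i)=\mu_i$ and $\rho_i=1$.

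**Existence of $\pi$.** The function $\mathbf 1_i^{(p)}=\mathbf 1_i^{*p}/p!$ is the indicator function of $s_i^{\oplus p}$, because the variety of complete flags in $\mathbb C^p$ has Euler characteristic $p!$.

Let $|x|=n\alpha_i+\alpha_j$. Consider the subspaces $R=\operatorname{im}(\mathrm{in}_i)$ and $N=\ker(\mathrm{out}_i)$ of $x_i$. A subspace $U\subset x_i$ is a submodule exactly when $U\subset N$, and $U\oplus x_j$ is a submodule exactly when $R\subset U$. Therefore

$$\big(\mathbf 1_i^{(n-p)}*\mathbf 1_j*\mathbf 1_i^{(p)}\big)(x)=\chi\{U:\ R\subset U\subset N,\ \dim U=p\}.$$

If $R\not\subset N$, all these numbers vanish. Otherwise they equal $\binom{\dim N-\dim R}{p-\dim R}$. The relation $\mathrm{in}_i\circ\mathrm{out}_i=0$ gives

$$\dim R+(n-\dim N)\le\dim\widetilde x_i=n-1,$$

so $\dim N>\dim R$, and the alternating sum of the binomial coefficients is zero. Thus the $\mathbf 1_i$ satisfy the Serre relations and $\pi$ exists. It is surjective by the definition of $\mathcal M$.

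**Injectivity of $\pi$.** Choose $\lambda$ with $\lambda_i=\sqrt2$ for all $i$. For nonzero $\beta\in Q_+$, the number $2(\lambda+\rho\,|\,\beta)$ is irrational, while $(\beta\,|\,\beta)$ is an integer. So $M(\lambda)$ is simple. By (5), $\ker\pi_\lambda$ is a $\mathfrak g$-submodule, and it does not contain $m_\lambda$. Hence it is zero, and $\pi$ is injective. ∎

## 5. Integrable modules and dual Verma modules

For $\lambda\in P_+$, let $r$ denote restriction of functions to the modules that embed in $q^\lambda$, and put $\mathcal M^\lambda=r(\mathcal M)$.

**Corollary 4** ([GLS06, Theorem 1 and Proposition 2]). *For $\lambda\in P_+$, the operators $F_i$, $H_h^\lambda$ and*

$$(E_i\varphi)(x)=\int_{y\in\mathcal G(x,\lambda,i)}\varphi(y)$$

*preserve $\mathcal M^\lambda$ and make it a $\mathfrak g$-module isomorphic to $L(\lambda)$. The map $r$ realizes the projection $M(\lambda)\to L(\lambda)$.*

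*Proof.* Lemma 2 with $\nu=\lambda$ gives $rE_i^\lambda=E_ir$. Also $r$ commutes with $F_i$ and $H_h^\lambda$. So $\mathcal M^\lambda$ is a quotient of $M(\lambda)$, and it is nonzero because $r(\mathbf 1)\ne0$.

The function $F_i^{\lambda_i+1}\mathbf 1$ is supported on $s_i^{\oplus(\lambda_i+1)}$, which does not embed in $q^\lambda$. Hence $r$ kills it. Finally, the quotient of $M(\lambda)$ by the submodule generated by the vectors $f_i^{\lambda_i+1}m_\lambda$ is the simple module $L(\lambda)$ [K, Corollary 10.4]. ∎

Let $\mathfrak g$ act on graded duals through the anti-automorphism that exchanges $e_i$ and $f_i$ and fixes $\mathfrak h$. Let $\delta_x\in\mathcal M^*$ be evaluation at $x$.

**Corollary 5** ([GLS06, Theorem 3]). *For $\lambda\in\mathfrak h^*$, the formulas*

$$
e_i\delta_x=\int_{y\in\mathcal G(i,x)}\delta_y,\qquad
f_i\delta_x=\int_{y\in\mathcal G(x,\nu,i)}\delta_y-(\nu_i-\lambda_i)\,\delta_{x\oplus s_i},\qquad
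h\,\delta_x=(\lambda-|x|)(h)\,\delta_x,
$$

*where $x\subset q^\nu$, make $\mathcal M^*$ a $\mathfrak g$-module isomorphic to $M(\lambda)^*$. If $\lambda\in P_+$, the $\delta_x$ with $x\subset q^\lambda$ span a submodule isomorphic to $L(\lambda)$.*

*Proof.* Each $\mathcal M_\beta$ is a finite-dimensional space of functions, so the $\delta_x$ span $\mathcal M^*$. The formulas are the transposes of those in Theorem 1. The $\delta_x$ with $x\subset q^\lambda$ span the annihilator of $\ker r$. By Corollary 4, this annihilator is $L(\lambda)^*\cong L(\lambda)$. ∎

**Example.** Formula (3) also computes the dual action without constructing any injective module. In type $A_2$, take $\lambda_1=\lambda_2=1$ and $x=s_1\oplus s_1$. Then $K_1(x)=0$ and $K_2(x)=\mathbb C^2$. All the $x[v]$ with $0\ne v\in K_2(x)$ are isomorphic to one module $y$. So

$$f_1\delta_x=-\delta_{x\oplus s_1},\qquad f_2\delta_x=2\delta_y+\delta_{x\oplus s_2},$$

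in agreement with [GLS06, Example 1].
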